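\documentclass{elsart3}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{frontmatter}

\title{SHAPE OF A BARKHAUSEN PULSE WITH RETARDED EDDY CURRENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain wall in a Brownian pinning field produces pulses whose average,
as a function of magnetization, is a semicircle, while measured pulses
lean to the left. We study the pulse shape at fixed size, under adiabatic
driving, when the wall also feels the retarded pressure of eddy currents.
No expansion in the strength of this pressure is made. For any finite
number of relaxation modes we prove that the mean velocity at every point
of the first half of the pulse exceeds that at the mirror point, and that
the square root amplitude at the end is exactly one half of that at the
start. We compute the whole shape for slow relaxation, and all its moments
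for a single mode with arbitrary relaxation time.
\end{abstract}

\end{frontmatter}

The Barkhausen noise is a standard testing ground for theories of
avalanches in disordered media. Since different models often have similar
exponents, much attention has gone to the average profile of the pulses
\cite{KUN-00}. In metallic samples this profile rises faster than it
decays \cite{MEH-02,ZAP-05}.

The signal $v$ can be averaged as a function of time $t$ at fixed duration,
or as a function of the reversed magnetization $s$ at fixed size $S$. In the
second case mean--field scaling reads
$\langle v(s)\rangle=S^{1/2}f(s/S)$. For the ABBM model \cite{ALE-90},
Colaiori, Zapperi and Durin \cite{COL-04} treated the pulse as the excursion
of a random walk (see also Ref.~\cite{BAL-03}) and found that $f$ is a
semicircle. They remarked that their FeSi data are asymmetric and do not
scale exactly. The arch of sine that they proposed in the time domain was
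later replaced by the exact shape, a parabola for short pulses, which is
also symmetric \cite{PAP-11,LED-12,BAL-21}. Corrections to mean field give
a small asymmetry \cite{LAU-13,DOB-14}. Within mean field, the asymmetry was
traced to the delay of the eddy currents \cite{ZAP-05,COL-07}, the pulse
shapes being obtained by numerical integration.

The closest analytical work is by Dobrinevski, Le Doussal and Wiese
\cite{DOB-13}. They derived the generating functional of the retarded model
and the mean velocity as a function of time at fixed size. That curve is
sensitive to eddy currents \cite{DUR-16}, but it is skewed even in their
absence. Recently Baldassarri and Puglisi \cite{BAL-26}, observing that the
retarded model seems hard to treat analytically, computed asymmetric bridge
shapes in a different extension of ABBM with two thermal baths. To our
knowledge, the sign of the asymmetry has not been proved for the retarded
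model, and the curve that replaces the semicircle is not known. We address
both questions through a comparison principle for the eddy pressure.

We consider a wall that starts from rest at $s=0$ after a vanishingly small
step of the applied field. Its velocity $v=ds/dt$ obeys
\cite{ZAP-05,DOB-13}
\begin{equation}
v(t)+\int_0^t\phi(t-t')\,v(t')\,dt'=X(s(t)). \label{eq:model}
\end{equation}
The first term is the instantaneous damping and the second is the eddy
pressure, which we call $h$. The net force satisfies $dX=-k\,ds+dW$, where
$k$ is the demagnetizing factor and $W$ is a Brownian motion with
$\langle dW^2\rangle=2\,ds$. The avalanche, aftershocks included, ends at the
first zero $S$ of $X$, whatever the kernel $\phi$ \cite{DOB-13}. At fixed
$S$, therefore, $X$ is a Brownian excursion and its law does not depend on
$k$. Brackets denote averages in this ensemble. Let
\begin{equation}
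q(y,s)=\frac{y\,e^{-y^2/4s}}{2\sqrt{\pi}\,s^{3/2}},\qquad
n(S)=\frac{1}{2\sqrt{\pi}\,S^{3/2}},
\end{equation}
so that $q$ is the density of the first passage of $W$ from $y$ to $0$. Then
$X(s)$ has density $q(y,s)q(y,S-s)/n(S)$, and for $\phi=0$ one recovers the
semicircle
\begin{equation}
\langle X(s)\rangle=\frac{4}{\sqrt{\pi}}\sqrt{s(S-s)/S}. \label{eq:semi}
\end{equation}

We assume that $\phi$ is twice continuously differentiable on $[0,\infty)$
and vanishes at infinity, and that $p=-\phi'$ is positive with $\log p$
convex. This covers every finite sum of eddy modes
$\sum_j a_je^{-t/\tau_j}$ with $a_j>0$, as well as the power laws
$(1+t/\tau)^{-\beta}$. We set
\begin{equation}
a=\phi(0),\qquad \alpha=p(0)/a,\qquad \gamma=-p'/p .
\end{equation}
The function $\gamma$ is nonincreasing, and it is nonnegative because $p$ is
integrable. The ratio $\phi(t)/p(t)=\int_0^\infty p(t+x)\,dx/p(t)$ is
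nondecreasing, so that $p\le\alpha\phi$.

We first take $X$ positive and continuously differentiable on an interval
$[0,\ell]$. Eq.~\ref{eq:model} is equivalent to
$\dot s=X(s)-as+\int_0^tp(t-t')s(t')dt'$. It has a unique solution, which
depends differentiably on linear variations of $X$. Since $v(0)>0$ and
\begin{equation}
\dot v=(X'-a)\,v+\int_0^t p(t-t')\,v(t')\,dt',
\end{equation}
the velocity cannot have a first zero. The wall reaches $\ell$ in a finite
time: otherwise $\int v\,dt<\infty$ would give $h\to0$, and $v$ would stay
bounded away from zero. We can thus use $s$ as the variable, with $v=X-h$ and
\begin{equation}
h(s)=\int_0^s\phi\big(t(s)-t(r)\big)\,dr,\quad
t(s)=\int_0^s\frac{dr}{v(r)}. \label{eq:h}
\end{equation}
The function $A(s)=as-h(s)$ satisfies $vA'=\int_0^sp(t(s)-t(r))dr$. Hence
$A$ is nondecreasing and
\begin{equation}
0\le h\le\min(X,as),\qquad v\,dA\le\alpha h\,ds, \label{eq:A}
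\end{equation}
with equality in the last relation for a single mode.

The central step is to show that $h$ is an increasing functional of the
force. Varying $X$ at fixed $s$ in Eq.~\ref{eq:h} gives
$\delta h(s)=\int_0^sK(s,r)\,\delta v(r)\,dr$, where
\begin{equation}
K(s,r)=\frac{1}{v(r)^2}\int_0^r p\big(t(s)-t(x)\big)\,dx .
\end{equation}
Since $\delta v=\delta X-\delta h$, we have
$\delta h(s)=\int_0^sR(s,r)\,\delta X(r)\,dr$, with the resolvent defined by
\begin{equation}
R(s,r)+\int_r^sK(s,x)R(x,r)\,dx=K(s,r). \label{eq:R}
\end{equation}
Now $-v(s)\,\partial_s\log K(s,r)$ is the average of $\gamma(t(s)-t(x))$ over
$0<x<r$ with weight $p(t(s)-t(x))$. The averaged function is nonnegative and
nondecreasing in $x$, so the average is nonnegative and nondecreasing in $r$.
It follows that $K(s,x)$ and $K(s,x)/K(s,r)$ are both nonincreasing in $s$,
for $0<r\le x\le s$.

We now use a classical argument for Volterra equations
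\cite{FRI-63,MIL-68,GRI-82}. Suppose that
\begin{equation}
w(s)+\int_r^sN(s,x)\,w(x)\,dx=1,\qquad\partial_sN\le0 . \label{eq:w}
\end{equation}
Then $w(r)=1$, and $w'\ge-N(s,s)w$ as long as $w$ is positive, so $w$ never
vanishes. Dividing Eq.~\ref{eq:R} by $K(s,r)$ gives Eq.~\ref{eq:w} with
$w=R(s,r)/K(s,r)$ and $N=K(s,x)K(x,r)/K(s,r)$. Thus $R>0$. For $\delta X=1$
the function $w=\delta v$ solves Eq.~\ref{eq:w} with $r=0$ and $N=K$. Thus
$\int_0^sR(s,r)dr\le1$. Integrating $\delta h$ along the segment that joins
two forces $X_1$ and $X_2$, we obtain
\begin{equation}
h[X_2](s)-h[X_1](s)\le\max_{r\le s}\big(X_2(r)-X_1(r)\big)_+ ,
\label{eq:comp}
\end{equation}
where $x_+=\max(x,0)$. In particular $X_2\le X_1$ implies
$h[X_2]\le h[X_1]$. This differs from the no--passing rule used in
Ref.~\cite{DOB-13}, which compares positions at equal times.

By Eq.~\ref{eq:comp}, $h[X]$ is continuous in the uniform norm and extends
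uniquely to all continuous $X\ge0$. The Brownian model is defined by this
extension, so it does not depend on how the landscape is smoothed or how the
field step is sent to zero. Eq.~\ref{eq:comp} passes to the limit. So does
Eq.~\ref{eq:A}, including the case of equality, because $v$ and the monotone
functions $A$ converge uniformly. Moreover, any solution of
Eq.~\ref{eq:model} with continuous $v\ge0$ has pressure $h[X]$. Indeed, on a
bounded time interval we can approximate $v$ uniformly by smooth positive
functions with the same integral, and the forces that these define through
Eq.~\ref{eq:model} converge uniformly to $X$.

We also need the fact that memory is erased at a zero of the force:
\begin{equation}
X(s_0)=0\ \Rightarrow\ h[X](s_0+s)=h[X(s_0+\cdot)](s). \label{eq:restart}
\end{equation}
For smooth positive $X$, let $g$ be the contribution of $r<s_0$ to $h$ in
Eq.~\ref{eq:h}. Beyond $s_0$ we have $0\le g\le h(s_0)\le X(s_0)$, and $h-g$
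is the pressure on a wall started at $s_0$ under the force $X-g$. By
Eq.~\ref{eq:comp} the two pressures in Eq.~\ref{eq:restart} differ by at most
$X(s_0)$, and the claim follows in the limit.

We can now compare the two halves of the pulse. Fix $0<s<S/2$ and let
$L_1=s$, $L_2=S-s$. The excursion is symmetric under reversal, so $X(L_1)$
and $X(L_2)$ have the same law. Given $X(L_i)=y$, the backward path
$Y_i(r)=X(L_i-r)$ is a three--dimensional Bessel bridge from $y$ to $0$
\cite{REV-99}:
\begin{equation}
dY_i=\left(\frac{2}{Y_i}-\frac{Y_i}{L_i-r}\right)dr+dW .
\end{equation}
We construct copies of the two bridges with the same $y$ and the same noise.
Their difference $D=Y_2-Y_1$ starts from zero and obeys, for $r<L_1$,
\begin{multline}
D'=-\left(\frac{2}{Y_1Y_2}+\frac{1}{L_2-r}\right)D\\
+\left(\frac{1}{L_1-r}-\frac{1}{L_2-r}\right)Y_1 .
\end{multline}
The source term is positive, so $D\ge0$. We continue $Y_1$ by zero up to
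$r=L_2$ and define the forces $X_i(r)=Y_i(L_2-r)$, for which $X_1\le X_2$.
By Eq.~\ref{eq:restart}, $y-h[X_i](L_2)$ is a copy of $v(L_i)$. By
Eq.~\ref{eq:comp}, the first copy is never smaller than the second.
Therefore, for all $x$,
\begin{equation}
\mbox{Prob}\,(v(s)>x)\ge\mbox{Prob}\,(v(S-s)>x). \label{eq:dom}
\end{equation}
The two copies differ with positive probability. In fact $h(L_1)\le aL_1$
always. On the other hand, the event $X>M+aS$ on $[\epsilon,L_2]$ has
positive probability, and on it $v>M$ in that interval, so that
$h(L_2)\ge(L_2-\epsilon)\phi(S/M)$. This exceeds $aL_1$ for small $\epsilon$
and large $M$. We conclude that
\begin{equation}
\langle v(s)\rangle>\langle v(S-s)\rangle,\qquad 0<s<S/2 . \label{eq:skew}
\end{equation}
Eq.~\ref{eq:dom} also gives
$\langle1/v(s)\rangle\le\langle1/v(S-s)\rangle$. The mean time $\int ds/v$
spent moving across any interval of the first half is thus at most that spent
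across its mirror image.

The full series of modes given by the Maxwell equations is integrable but
diverges at $t=0$ \cite{COL-07,DOB-13}. Eq.~\ref{eq:dom} holds for it as
well, as long as the instantaneous term in Eq.~\ref{eq:model} is kept. To see
this, truncate the series and take $X$ smooth and positive. The truncated
velocities are bounded by $\max X$. By the Gronwall inequality with kernel
$\max|X'|+\phi$, they converge on bounded time intervals to the solution for
the full series. This solution reaches $\ell$, because
$(1+\int_0^\infty\phi\,dt)\,s(t)\ge t\min X$. It cannot rest for a finite
time, because $h$ would decrease while $X$ stayed constant. Hence $t(s)$ and
$h(s)$ converge. Since Eq.~\ref{eq:comp} is uniform in the truncation, $h(s)$
converges for every continuous $X\ge0$, and Eq.~\ref{eq:dom} follows. From
now on $a$ is again finite.

We turn to the ends of the pulse. At the start $X-as\le v\le X$, so the
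amplitude of the semicircle is unchanged:
\begin{equation}
\langle v(\epsilon)\rangle=4\sqrt{\epsilon/\pi}+O(\epsilon).
\label{eq:start}
\end{equation}
At the end, we show that $h$ follows the running minimum of $X$. Let
$m_\ell$ be the minimum of $X$ on $[S-\ell,S-\epsilon]$. Since $A$ is
nondecreasing,
\begin{equation}
h(s)\le X(r)+a(s-r),\qquad r\le s, \label{eq:up}
\end{equation}
and thus $h(S-\epsilon)\le m_\ell+a\ell$. For a lower bound, note that
$J(s)=\int_s^Sdr/X(r)$ is finite almost surely, because
$\langle1/X(r)\rangle\propto[r(S-r)]^{-1/2}$ is integrable. Fix $0<\eta<1$.
Wherever $v>\eta X$, Eq.~\ref{eq:A} gives
\begin{equation}
dh\ge\left(a-\frac{\alpha h}{\eta X}\right)ds . \label{eq:low}
\end{equation}
If $v>\eta X$ held on a whole interval $[s_1,S)$, we would get
$h(s)\ge a(s-s_1)e^{-\alpha J(s_1)/\eta}$, in contradiction with
$h\le X\to0$. Hence the last point $\sigma\le S-\epsilon$ at which
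$v\le\eta X$ tends to $S$ as $\epsilon\to0$. Integrating Eq.~\ref{eq:low}
from $\sigma$ we find
\begin{equation}
h(S-\epsilon)\ge(1-\eta)\,X(\sigma)\,e^{-\alpha J(\sigma)/\eta}.
\end{equation}
Since $J(\sigma)\to0$ and $\eta$ is arbitrary, almost surely
\begin{equation}
(1-o(1))\,m_{S/2}\le h(S-\epsilon)\le m_{\epsilon^{3/4}}+a\epsilon^{3/4}.
\label{eq:sand}
\end{equation}
Given $X(S-\epsilon)=y$ and $X(S-\ell)=z$, the path in between is a Brownian
bridge conditioned to stay positive. By the reflection principle, for
$0<u<\min(1,z/y)$,
\begin{equation}
\mbox{Prob}\,(m_\ell>uy)=
\frac{1-e^{-(1-u)y(z-uy)/(\ell-\epsilon)}}{1-e^{-yz/(\ell-\epsilon)}} .
\end{equation}
For both values of $\ell$ in Eq.~\ref{eq:sand}, $y/z$ and
$yz/(\ell-\epsilon)$ tend to zero in probability, and this expression tends
to $1-u$. This is the familiar uniform law of the future minimum of a Bessel
process \cite{PIT-75}. Since also $\epsilon^{3/4}/y\to0$ in probability, the
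ratio $h/X$ at $S-\epsilon$ becomes uniform on $[0,1]$ and independent of
$y/\sqrt{\epsilon}$. Averages converge, because $0\le v\le X$ and
$\langle y^2\rangle\le6\epsilon$. We obtain
\begin{equation}
\langle v(S-\epsilon)\rangle=2\sqrt{\epsilon/\pi}+o(\sqrt{\epsilon}).
\label{eq:end}
\end{equation}
The limiting density of $v/\sqrt{\epsilon}$ changes as well: it is
$x^2e^{-x^2/4}/(2\sqrt{\pi})$ at the start and $e^{-x^2/4}/\sqrt{\pi}$ at the
end. The kernel has dropped out of these results and affects only the range
of $\epsilon$ over which they apply.

The whole shape can be computed when the relaxation is slow. Define
\begin{equation}
v_\infty(s)=\max_{0\le r\le s}\,\{X(s)-X(s-r)-ar\}.
\end{equation}
Eq.~\ref{eq:up} says that $v\ge v_\infty$. Conversely, let $r$ be the last
point of $[0,s]$ at which $v\le\epsilon$. Eq.~\ref{eq:A} gives
$A(s)-A(r)\le a\alpha s^2/2\epsilon$, whence
$h(s)\ge X(r)-\epsilon+a(s-r)-a\alpha s^2/2\epsilon$. Optimizing over
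$\epsilon$ we find, for every landscape and every kernel,
\begin{equation}
0\le v(s)-v_\infty(s)\le s\sqrt{2a\alpha}. \label{eq:slow}
\end{equation}
Thus $v_\infty$ is the limit of $v$ as $\alpha\to0$ at fixed $a$, and a lower
bound in general. The role of lines of slope $a$ in delimiting
sub--avalanches was pointed out in Ref.~\cite{DOB-13}. We note that
$v_\infty$ is the tilted and reflected excursion studied by Bertoin
\cite{BER-00} and by Chassaing and Janson \cite{CHA-01} in the theory of
fragmentation.

Given $X(s)=y$, we have $v_\infty(s)>x$ when the backward path $X(s-r)$
crosses the line $y-x-ar$ at some $r<s$. For a free Brownian path the first
crossing has density $q(x,r)e^{-ax/2-a^2r/4}$. It must occur at a height
$z=y-x-ar>0$, and since the line is decreasing, this already guarantees that
the path has not touched zero. The remaining passage to zero has weight
$q(z,s-r)$. Multiplying by $q(y,S-s)/n(S)$ and integrating over $r$, $y$ and
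$x$, we get
\begin{multline}
\langle v_\infty(s)\rangle=\frac{1}{n(S)}\int_0^s\!dr\int_0^\infty\!dx
\int_0^\infty\!dz\;e^{-ax/2-a^2r/4}\\
\times q(x,r)\,q(z,s-r)\,q(x+z+ar,S-s). \label{eq:shape}
\end{multline}
Because $\int_0^\infty e^{-\mu s}q(y,s)ds=e^{-y\sqrt{\mu}}$, its Laplace
transform is elementary:
\begin{multline}
\int_0^\infty\!dS\int_0^S\!ds\;e^{-\mu s-\lambda(S-s)}\,
n(S)\langle v_\infty(s)\rangle\\
=\frac{(\sqrt{\mu}+\sqrt{\lambda})^{-1}}
{\sqrt{\lambda}+a/2+\sqrt{\mu+a\sqrt{\lambda}+a^2/4}} . \label{eq:lap}
\end{multline}
The shape has the form $S^{1/2}f(s/S,a\sqrt{S})$ and reduces to the
semicircle for $a=0$.

Finally, we treat a single mode $\phi=ae^{-\alpha t}$ with arbitrary $a$ and
$\alpha$. For $\kappa>0$ and an observable $G$, let
\begin{equation}
[G]=\int_0^\infty dS\,n(S)\,e^{-\kappa^2S/4}\int_0^S\langle G\rangle\,ds .
\end{equation}
With this weighting of the sizes, $X(s)$ has weight
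$q(y,s)e^{-\kappa y/2-\kappa^2s/4}$, and then evolves as
$dX=-\kappa\,ds+dW$ until it vanishes. In particular
$[X^d]=d!/\kappa^{d+1}$. The velocity obeys $dv=dX-a\,ds+dA$, with
$v\,dA=\alpha(X-v)\,ds$. We apply the It\^o formula to $v^iX^j$, with
$i\ge2$ and $j\ge0$, between $s_0$ and $S$. Since $0\le v\le X$, the
stochastic integral has zero mean, the boundary term at $S$ vanishes, and the
one at $s_0$ is $O(s_0^{(i+j-1)/2})$. Letting $s_0\to0$, and writing
$b=a+\alpha$ and $B=\kappa+b$, we obtain
\begin{multline}
iB[v^{i-1}X^j]-i\alpha[v^{i-2}X^{j+1}]+j\kappa[v^iX^{j-1}]\\
=i(i-1)[v^{i-2}X^j]+2ij[v^{i-1}X^{j-1}]\\
+j(j-1)[v^iX^{j-2}]. \label{eq:rec}
\end{multline}
For $i+j=d+1$ these are $d$ equations for the unknowns $[v^lX^{d-l}]$,
$1\le l\le d$, and their right hand sides have lower degree. The matrix is
tridiagonal, with a positive diagonal and with entries of opposite signs
above and below it, so its determinant is positive. All the unknowns are thus
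rational functions of $\kappa$.

Given $X(s)=y$, the remaining size $S-s$ has Laplace transform
$\exp\{y(\kappa/2-\sqrt{\kappa^2/4+\lambda})\}$. Its moments are polynomials
in $y$ with coefficients rational in $\kappa$, the first being $y/\kappa$.
Eq.~\ref{eq:rec} therefore gives $[(S-s)^jv]$ for every $j$. To return to
fixed size we use
$\int_0^\infty Sn(S)e^{-x^2/S-\kappa^2S/4}dS=e^{-\kappa x}/\kappa$. If
$\kappa[G]=\int_0^\infty e^{-\kappa x}\psi(x)dx$, then
\begin{equation}
\int_0^S\langle G\rangle\,ds=S\int_0^\infty\psi(x)\,e^{-x^2/S}dx .
\label{eq:inv}
\end{equation}
Here $\psi$ follows by partial fractions, so every moment of the shape is
expressed through error functions. The moments determine the shape, since the
interval is bounded.

For $d=1$ we find $[v]=(\kappa+\alpha)/(\kappa^2B)$, and the area
$M_0=\int_0^S\langle v\rangle ds$ is
\begin{equation}
M_0=\frac{\sqrt{\pi}S^{3/2}}{2b}
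\left(\alpha+a\,e^{b^2S/4}\,\mbox{erfc}\,\frac{b\sqrt{S}}{2}\right).
\label{eq:area}
\end{equation}
For $d=2$ the equations are
\begin{align}
B[v^2]&=\alpha[vX]+2[v],\nonumber\\
2B[vX]+\kappa[v^2]&=4\alpha/\kappa^3+2/\kappa^2+4[v],
\end{align}
and their solution gives
$[vX]=2[v]/\kappa-2a^2/\{\kappa^2B(2B^2+\alpha\kappa)\}$. Using
$[(S-s)v]=[vX]/\kappa$ and $[Sv]=-(2/\kappa)\partial_\kappa[v]$, we arrive at
\begin{equation}
[(S-2s)v]=\frac{2a}{\kappa^3B^2}\,
\frac{2B(\kappa+\alpha)+\alpha\kappa}{2B^2+\alpha\kappa}. \label{eq:first}
\end{equation}
At $\alpha=0$ this equals $2a/\{\kappa^2(\kappa+a)^3\}$. The same value
follows independently by applying $\partial_\mu-\partial_\lambda$ to
Eq.~\ref{eq:lap} at $\mu=\lambda=\kappa^2/4$.

Eqs.~\ref{eq:inv}--\ref{eq:first} give, at every size, the asymmetry
$\chi=\int_0^S(1-2s/S)\langle v\rangle ds/M_0$. The nonzero poles of
Eq.~\ref{eq:first} are real and negative. The corresponding $\psi$ behaves as
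$ax^3/3$ at small $x$ and as $2a\alpha x/b^3$ at large $x$, so that
\begin{equation}
\chi\simeq\begin{cases}
a\sqrt{S}/(3\sqrt{\pi}), & S\to0,\\
2a/(b^2\sqrt{\pi S}), & S\to\infty .
\end{cases} \label{eq:chi}
\end{equation}
Since $\chi>0$ by Eq.~\ref{eq:skew}, it has a maximum at a finite size.

Collecting the results, for every kernel in our class and every size $S$ we
have
\begin{gather}
\langle v_\infty(s)\rangle\le\langle v(s)\rangle\le\langle X(s)\rangle,\\
\frac{\langle v(S-s)\rangle}{\langle v(s)\rangle}<1
\quad\mbox{for}\quad0<s<S/2,\\
\lim_{s\to0}\frac{\langle v(S-s)\rangle}{\langle v(s)\rangle}=\frac12 .
\end{gather}
The upper bound is the semicircle of Ref.~\cite{COL-04}. The lower bound,
given by Eq.~\ref{eq:shape}, is the exact shape for slow relaxation. For one
mode, Eq.~\ref{eq:rec} determines the shape at any relaxation time.

These results can be set against the published measurements, although we
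attempt no fit. The two discrepancies noted in Ref.~\cite{COL-04}, asymmetry
and imperfect scaling, both follow from retardation. The skewness reported in
Ref.~\cite{ZAP-05} as a function of duration is leftward and has a peak, as
does $\chi$ as a function of size. Our derivation is limited to complete
avalanches of fixed size under adiabatic driving. It does not cover finite
field rates, fixed durations, or pulses cut by a detection threshold. A test
of the ratio $1/2$, which has no adjustable parameter, would therefore
require slow driving and a record that includes the weak aftershocks at the
end of each pulse.

\end{document}
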